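\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cross}{\mathrm{cr}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}

\title{A Near-Cubic Algorithm for Recognizing the Rotation Systems of Simple Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A drawing of the complete graph $K_n$ is \emph{simple} if any two edges have at most one point in common. Its \emph{rotation system} lists, for each vertex, the cyclic order of the incident edges. Not every collection of cyclic orders arises in this way. By results of \'Abrego et al.\ and Kyn\v{c}l, a collection is realizable if and only if all its restrictions to five vertices are, and this gives a test that takes $O(n^5)$ time. If we are given the set of crossing pairs of edges instead, the known test takes $O(n^6)$ time.

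We give a deterministic algorithm that decides in $O(n^3\log n)$ time whether a rotation system is realizable. It turns the edges into hyperbolic geodesics, counts all their crossings at once, and compares the total with a number that is read off from the rotations. As a consequence, the realizability of a set of crossing pairs can be decided in $O(n^4)$ time, which is optimal. We also improve the time for recognizing generalized twisted rotation systems from $O(n^5)$ to $O(n^3\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $V$ be a set of $n\ge5$ vertices. A \emph{drawing} of the complete graph on $V$ places the vertices at distinct points of the sphere and represents each edge by a curve that joins its endpoints and avoids all other vertices. Apart from common endpoints, curves meet only in finitely many proper crossings. We write $\cross(\Gamma)$ for the number of crossings of a drawing~$\Gamma$. If several branches pass through one point, we count each pair of them; a small perturbation removes such points and changes no count. A drawing is \emph{simple} if no edge crosses itself, no two adjacent edges cross, and any two other edges cross at most once.

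A \emph{complete abstract topological graph}, or \emph{complete AT-graph}, is a pair $(V,\mathcal X)$, where $\mathcal X$ is a set of pairs of independent edges of the complete graph on~$V$. It is \emph{simply realizable} if there is a simple drawing whose crossing pairs are exactly those in~$\mathcal X$.

\paragraph{Rotation systems.}
A \emph{rotation system} $R$ on $V$ assigns to each vertex $v$ a cyclic order $R(v)$ of $V\setminus\{v\}$. Every drawing has a rotation system, given by the counterclockwise order in which the edges leave each vertex. We call $R$ \emph{realizable} if it belongs to a simple drawing. For distinct vertices $v,x,y,z$, we set $\eps_v(x,y,z)=+1$ if $x,y,z$ occur in this cyclic order in $R(v)$, and $\eps_v(x,y,z)=-1$ otherwise. Deleting all vertices outside a set $U\subseteq V$ gives the \emph{restriction} of $R$ to~$U$. A \emph{quadruple} is a set of four vertices.

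A rotation system has only $\Theta(n^2)$ entries, but it determines all the crossing pairs of a simple drawing, of which there are $\Theta(n^4)$. For this reason, it is the usual way to store such a drawing. We study how fast one can tell whether a given rotation system describes a simple drawing at all.

\paragraph{Related work.}
For general graphs, simple realizability of AT-graphs is NP-complete~\cite{kratochvil}. For complete graphs, Kyn\v{c}l~\cite{kyncl2011} found the first polynomial-time algorithm. It fixes the edges at one vertex, determines the homotopy classes of all other edges relative to them, and computes the minimum number of crossings for every pair of classes. Later, he showed that it suffices to inspect all sets of six vertices~\cite{kyncl2020}. This takes $O(n^6)$ time, a bound that he expected to be improvable.

Combined with the computer enumeration of small drawings by \'Abrego et al.~\cite{abrego}, this result gives the following characterization; see also Bergold and Scheucher~\cite{bergold}.

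\begin{theorem}[\'Abrego et al.~\cite{abrego}, Kyn\v{c}l~\cite{kyncl2020}]\label{thm:five}
A rotation system on $n\ge5$ vertices is realizable if and only if its restriction to every set of five vertices is realizable.
\end{theorem}

The resulting running time of $O(n^5)$ is the one quoted in recent work~\cite{twisted,salazar}, and we know of no better published bound. It is also the bottleneck for recognizing \emph{generalized twisted} rotation systems. These belong to simple plane drawings for which there is a point $O$ such that each ray from $O$ meets each edge at most once, and some ray from $O$ meets all edges. Aichholzer et al.~\cite{twisted} recognize them in $O(n^5)$ time, and in $O(n^2)$ time if the input is known to be realizable.

Our algorithm starts from the same homotopy classes as that of Kyn\v{c}l~\cite{kyncl2011}. To find crossings between such classes, it lifts geodesics to the hyperbolic plane and checks whether their endpoints alternate. This method goes back to Birman and Series~\cite{birman} and to Cohen and Lustig~\cite{cohen}; see Despr\'e and Lazarus~\cite{despre} and Dubois~\cite{dubois} for algorithms for closed curves on general surfaces.

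\paragraph{Properties of rotation systems.}
Our main algorithm does not rely on Theorem~\ref{thm:five}. It needs only the following facts.

\begin{proposition}[\cite{gioan,kyncl2011,pachtoth}; see Section~2 of~\cite{kyncl2020}]\label{prop:known}
The following holds for simple drawings of a complete graph.
\begin{enumerate}
\item[(i)] The rotation system determines which pairs of edges cross and, for each crossing, from which side one edge crosses the other.
\item[(ii)] If two edges with a common endpoint both cross an edge $e$, then the rotation system determines the order of the two crossings along~$e$.
\item[(iii)] The set of crossing pairs determines the rotation system, up to reversing all rotations.
\end{enumerate}
\end{proposition}

\paragraph{Our results.}
We work on a word RAM. The rotations are given as arrays. After computing the inverse arrays in $O(n^2)$ time, we can evaluate $\eps_v(x,y,z)$ in constant time.

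\begin{theorem}\label{thm:main}
There is a deterministic algorithm that decides in $O(n^3\log n)$ time whether a rotation system on $n$ vertices is realizable.
\end{theorem}

This is less than the number of crossings, and less than the number of pairs of edges. Thus, the algorithm can neither build the drawing explicitly nor test the pairs one by one. It rests on two observations. First, for a drawing in which adjacent edges do not cross, simplicity is equivalent to a single equation for the \emph{total} number of crossings (Section~\ref{sec:equation}). Second, for a drawing by geodesics, this total can be computed in time near-linear in the number of crossings with one star (Section~\ref{sec:drawing}).

For complete AT-graphs, Theorem~\ref{thm:main} makes it possible to determine the complexity exactly. We assume that $\mathcal X$ is given as a table with one bit for each pair of independent edges.

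\begin{theorem}\label{thm:at}
Simple realizability of a complete AT-graph on $n$ vertices can be decided in $O(n^4)$ time. Every deterministic algorithm for this problem must read $\Omega(n^4)$ entries of the table in the worst case.
\end{theorem}

We prove this in Section~\ref{sec:consequences}, where we also treat generalized twisted rotation systems and show how to find a small obstruction in a rotation system that is not realizable. For rotation systems, we do not close the gap between Theorem~\ref{thm:main} and the lower bound of $\Omega(n^2)$.

\section{Counting Crossings from the Rotations}\label{sec:equation}

Let $R$ be an arbitrary rotation system. We call the edge $ac$ \emph{concordant} in the quadruple $\{a,c,y,z\}$ if
\[
\eps_a(c,y,z)=\eps_c(a,y,z).
\]
This condition does not change if we exchange $y$ and $z$, or if we reverse all rotations. Let $\kappa(R)$ be the number of concordant edges, summed over all quadruples.

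\begin{lemma}\label{lem:quadruple}
Every quadruple has $0$, $3$, or $4$ concordant edges. If its rotations belong to a drawing of $K_4$ without crossings, then the number is~$0$. If they belong to a simple drawing of $K_4$ with a crossing, then this drawing has exactly one crossing, and the number is~$4$.
\end{lemma}

\begin{proof}
Up to relabeling and homeomorphisms of the sphere, $K_4$ has two simple drawings: a triangle with a vertex inside, and a convex quadrilateral with its diagonals.

In the first drawing, all edges are equivalent under symmetries. If $a,c,z$ is a counterclockwise triangle that contains $y$, then $\eps_a(c,y,z)=+1$ and $\eps_c(a,y,z)=-1$. Hence, no edge is concordant.

In the second drawing, let $a,b,c,d$ be the counterclockwise order of the corners. Then $\eps_a(b,c,d)=\eps_b(a,c,d)=+1$, while $\eps_a(c,b,d)=-1$ and $\eps_c(a,b,d)=+1$. Hence, the four sides are concordant, and the diagonals are not.

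Finally, a vertex of a quadruple has only two possible rotations, and reversing its rotation changes the status of exactly its three edges. Every rotation system on four vertices arises from that of the first drawing by reversing the rotations of some $k$ vertices. It then has $k(4-k)\in\{0,3,4\}$ concordant edges.
\end{proof}

\begin{lemma}\label{lem:equation}
Let $\Gamma$ be a drawing with rotation system $R$ in which no edge crosses itself or an adjacent edge. Then $\cross(\Gamma)\ge\kappa(R)/4$, with equality if and only if $\Gamma$ is simple.
\end{lemma}

\begin{proof}
Every crossing of $\Gamma$ involves four distinct vertices, so it belongs to exactly one quadruple. Let $q$ be the number of quadruples that have a concordant edge. By Lemma~\ref{lem:quadruple}, each of them contains a crossing and contributes at most $4$ to $\kappa(R)$. Thus,
\[
\cross(\Gamma)\ge q\ge\kappa(R)/4 .
\]
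If equality holds, no quadruple contains two crossings, and so $\Gamma$ is simple. Conversely, let $\Gamma$ be simple. Then each quadruple has either no crossing and no concordant edge, or one crossing and four concordant edges. This gives equality.
\end{proof}

\begin{observation}\label{obs:kappa}
We can compute $\kappa(R)$ in $O(n^3\log n)$ time.
\end{observation}

\begin{proof}
For an edge $ac$, write $R(a)$ as a list that starts after $c$, and write $R(c)$ as a list that starts after~$a$. The edge is concordant in $\{a,c,y,z\}$ exactly if $y$ and $z$ have the same relative order in both lists. We count these pairs with merge sort, in $O(n\log n)$ time per edge.
\end{proof}

\section{Obtaining a Drawing from a Rotation System}\label{sec:drawing}

We now associate with $R$ an implicitly represented drawing~$\Gamma$. If $R$ is realizable, then $\Gamma$ will be a realization. Otherwise, $\Gamma$ may be any drawing, and we will notice the failure by inspecting its rotations and counting its crossings.

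\subsection{Itineraries}

Fix a vertex $o$, and let $N=n-1$. Draw the $N$ edges at $o$ without crossings and with rotation $R(o)$. We call them the \emph{rays}, and we call all other edges \emph{ordinary}. Cutting the sphere along the rays gives a closed disk. Its boundary has $2N$ \emph{corners}: one for each vertex $i\neq o$ and, alternating with these, $N$ copies of~$o$. It also has $2N$ \emph{sides}. The two sides at the corner $i$ come from the ray $oi$, and we call them \emph{partners}.

An \emph{itinerary} for an ordinary edge $ab$ is a possibly empty sequence of sides $p_1,\dots,p_m$ that come from pairwise distinct rays, none of which is $oa$ or~$ob$. A curve \emph{follows} this itinerary if it starts at the corner $a$, leaves the disk through $p_1$, returns through the partner of $p_1$, leaves through $p_2$, and so on, and finally ends at the corner~$b$. The following lemma is the first step of Kyn\v{c}l's approach~\cite{kyncl2011}.

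\begin{lemma}\label{lem:itineraries}
In $O(n^3\log n)$ time, we can either conclude that $R$ is not realizable, or compute an itinerary for every ordinary edge. In the second case, the edges of every simple drawing with rotation system $R$ follow these itineraries.
\end{lemma}

\begin{proof}
In a simple drawing, the edge $ab$ crosses each ray at most once, and it crosses neither $oa$ nor~$ob$. By Proposition~\ref{prop:known}(i), the restriction of $R$ to $\{o,i,a,b\}$ tells us whether $ab$ crosses the ray $oi$, and if so, through which side it leaves the disk. By Proposition~\ref{prop:known}(ii), the restriction to $\{o,i,j,a,b\}$ tells us which of two crossed rays $oi$ and $oj$ comes first. Both questions can be answered with a table of constant size. If we ever meet a restriction that is not realizable, we stop.

For each ordinary edge, we collect the crossed rays and sort them with merge sort. This takes $O(n\log n)$ time, and it produces some itinerary even if the answers to the comparisons are inconsistent.
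\end{proof}

\subsection{The Geodesic Drawing}

Let $\Pi$ be a regular ideal $2N$-gon in the hyperbolic plane~$\HH$. We identify its corners and sides with those of our disk, preserving the orientation. Repeated reflections in the sides tile $\HH$ with copies of~$\Pi$. The dual graph of this tiling is a tree.

For each corner $i\ne o$, compose the reflection in the symmetry axis of $\Pi$ through $i$ with the reflection in one of the two sides at~$i$. The result preserves the orientation, maps one side at $i$ to its partner, and maps $\Pi$ to an adjacent tile. Let $G$ be the group generated by these $N$ isometries. By Poincar\'e's polygon theorem~\cite{beardon}, $G$ acts freely on $\HH$ and simply transitively on the tiles. The quotient $\HH/G$ is $\Pi$ with partner sides glued together, that is, the sphere with the $n$ vertices removed. Through $G$, every tile inherits the labels of the corners and sides of~$\Pi$.

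Now consider an ordinary edge $ab$ with itinerary $p_1,\dots,p_m$. Start in $\Pi$ and walk through the tiling by crossing sides with the labels $p_1,\dots,p_m$. Consecutive sides come from different rays, so this walk is a path in the dual tree. Let $\ell$ be the geodesic from the corner $a$ of the first tile to the corner $b$ of the last tile.

If $m=0$, then $\ell$ is a diagonal of~$\Pi$. Otherwise, $p_1$ is not incident to the corner $a$, and the partner of $p_m$ is not incident to the corner~$b$. Hence, the sides that strictly separate the endpoints of $\ell$ are precisely the $m$ sides crossed by our walk. In both cases, the projection of $\ell$ to the sphere follows the itinerary. We call $\ell$ and its images under $G$ the \emph{lifts} of~$ab$.

The projections of these geodesics, together with the rays, form the \emph{geodesic drawing}~$\Gamma$. Two lifts cross if and only if they have four distinct endpoints that alternate on the circle at infinity, and then they cross exactly once. The crossings among ordinary edges of $\Gamma$, including self-crossings, correspond bijectively to the $G$-orbits of crossing pairs of lifts.

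\begin{lemma}\label{lem:geodesic}
If $R$ is realizable, then $\Gamma$ is a simple drawing with rotation system~$R$.
\end{lemma}

\begin{proof}
Let $D$ be a simple drawing with rotation system~$R$. Cut $D$ along its edges at $o$, and map the resulting disk homeomorphically onto the closure of $\Pi$, respecting the labels, the orientation, and the gluing. By Lemma~\ref{lem:itineraries}, each ordinary edge has the same itinerary in $D$ and in~$\Gamma$. Therefore, each geodesic lift corresponds to a lift of the same edge of~$D$. This is an arc in $\HH$ with the same two endpoints at infinity, and the correspondence commutes with~$G$.

Suppose that two geodesic lifts cross. Their endpoints alternate, so the two corresponding arcs meet in~$\HH$. Their common point projects to a crossing of~$D$. The edges of $D$ do not cross themselves, so this crossing determines the pair of arcs up to~$G$. Thus, any two ordinary edges cross at most as often in $\Gamma$ as in $D$, and no edge of $\Gamma$ crosses itself. The crossings with the rays are the same in both drawings. It follows that $\Gamma$ is simple.

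The rotation at $o$ is $R(o)$ by construction. For a vertex $a\neq o$, consider the lifts of the ordinary edges at $a$ that start at the corner $a$ of~$\Pi$. Both in $D$ and in $\Gamma$, these lifts are pairwise disjoint apart from this corner. Hence, they leave the corner in the order in which their other endpoints appear on the circle at infinity. This order is the same for both drawings, and together with the ray $oa$ it gives the rotation at~$a$.
\end{proof}

\subsection{Counting the Crossings}

We never compute coordinates in~$\HH$. All we need is the cyclic order of the endpoints of the lifts that pass through the interior of~$\Pi$. Let $\mathcal L$ be the set of these lifts. An edge with an itinerary of length $m$ has $m+1$ lifts in $\mathcal L$, one for each of its passages through the disk. Thus, $|\mathcal L|=O(n^3)$.

\begin{lemma}\label{lem:sorting}
In $O(n^3\log n)$ time, we can assign integer ranks of size $O(n^3)$ to the endpoints of the lifts in $\mathcal L$, so that equal endpoints get equal ranks and the ranks increase counterclockwise along the circle at infinity.
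\end{lemma}

\begin{proof}
Number the corners and sides of $\Pi$ counterclockwise as \emph{positions} $0,\dots,4N-1$, where position $0$ is a copy of~$o$. We use the same numbers in every tile.

Follow a lift from $\Pi$ towards one of its endpoints. It leaves $\Pi$ at some position~$x_0$. If $x_0$ is a side, the lift enters the next tile at the partner position $x_0'$ and leaves it at some position~$x_1$. We continue until we reach a corner $x_r$, and we encode the endpoint by the word
\[
(x_0,\ x_1-x_0',\ x_2-x_1',\ \dots,\ x_r-x_{r-1}'),
\]
where the differences are taken modulo $4N$, in $\{1,\dots,4N-1\}$.

Each side that is crossed cuts off an open arc of the circle at infinity, and this arc contains the endpoint. In the tile behind that side, the remaining corners and sides occur along the arc in counterclockwise order of their offsets from the entry position. Hence, the lexicographic order of the words is the counterclockwise order of the endpoints, and two endpoints coincide exactly if their words do.

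Without its first letter, each word is a suffix of the sequence of offsets along one of the ordinary edges, traversed in one of its two directions. These sequences have length at most $n$ each and total length $O(n^3)$. We rank all their suffixes by prefix doubling~\cite{manber}, which takes $O(\log n)$ rounds of radix sort and $O(n^3)$ time per round. A last radix sort on the pairs (first letter, rank of the suffix) gives the desired ranks.
\end{proof}

In particular, we obtain the rotation system of $\Gamma$ within the same time bound. Indeed, geodesics leave a corner of $\Pi$ in the cyclic order of their other endpoints.

For a set $\mathcal M\subseteq\mathcal L$, let $\lambda(\mathcal M)$ be the number of crossing pairs in~$\mathcal M$. Such a pair may cross far away from~$\Pi$. If we represent each lift by the ranks $l<r$ of its endpoints, then $\lambda(\mathcal M)$ counts the pairs with $l<l'<r<r'$. We find this number by processing the lifts by increasing left rank, in groups of equal left rank. For each lift $(l',r')$, we count the right ranks from earlier groups that lie strictly between $l'$ and~$r'$. With a balanced search tree, this takes $O(|\mathcal M|\log n)$ time.

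A crossing of $\Gamma$ may be counted many times in $\lambda(\mathcal L)$, namely if the two edges run in parallel through several tiles. The next lemma corrects for this. For each vertex $i\neq o$, fix one of the two sides of $\Pi$ that come from the ray $oi$, and call it~$s_i$.

\begin{lemma}\label{lem:counting}
Let $\mathcal E$ be a set of ordinary edges. Let $\mathcal M\subseteq\mathcal L$ consist of the lifts of edges in $\mathcal E$, and let $\mathcal M_i\subseteq\mathcal M$ consist of those that cross~$s_i$. Then the number of crossings among the edges of $\mathcal E$ in $\Gamma$, including self-crossings, is
\[
\lambda(\mathcal M)-\sum_{i\neq o}\lambda(\mathcal M_i).
\]
Given the ranks, it can be computed in $O(|\mathcal M|\log n)$ time.
\end{lemma}

\begin{proof}
Let $\{\ell,\ell'\}$ be a crossing pair of lifts of edges in~$\mathcal E$. We show that its $G$-orbit contributes exactly $1$ to the expression.

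An element of $G$ that preserves the pair fixes the crossing point, so it is the identity. Since $G$ acts simply transitively on the tiles, the contribution of the orbit to $\lambda(\mathcal M)$ is the number of tiles that both $\ell$ and $\ell'$ pass through. Likewise, $G$ acts simply transitively on the sides of the tiling that project to the ray~$oi$. Hence, the contribution to $\sum_i\lambda(\mathcal M_i)$ is the number of sides that both $\ell$ and $\ell'$ cross.

Each of the two lifts traces a finite path in the dual tree. The common tiles and the common sides are the nodes and the edges of the intersection of these paths. The intersection is not empty, as it contains a tile at the crossing point. So it is a path, and it has one more node than it has edges.

For the running time, note that a lift crosses at most two sides of~$\Pi$. Thus, $\sum_i|\mathcal M_i|\le2|\mathcal M|$.
\end{proof}

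\subsection{Correctness and Running Time}

The complete algorithm is as follows.
\begin{enumerate}
\item Compute the itineraries with Lemma~\ref{lem:itineraries}, and reject if this fails. Rank the endpoints with Lemma~\ref{lem:sorting}.
\item Reject if the rotation system of $\Gamma$ differs from~$R$.
\item For each vertex $a\ne o$, apply Lemma~\ref{lem:counting} to the ordinary edges at~$a$. Reject if one of the results is not~$0$.
\item Apply Lemma~\ref{lem:counting} to all ordinary edges, and add the total length of the itineraries. This gives $\cross(\Gamma)$. Accept if $4\,\cross(\Gamma)=\kappa(R)$, and reject otherwise.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $R$ is realizable. Then Step~1 succeeds, and by Lemma~\ref{lem:geodesic}, the drawing $\Gamma$ is simple and has rotation system~$R$. Thus, Steps~2 and~3 do not reject, and Step~4 accepts by Lemma~\ref{lem:equation}.

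Conversely, suppose that the algorithm accepts. By Step~2, the drawing $\Gamma$ has rotation system~$R$. By Step~3, no ordinary edge crosses itself or an adjacent ordinary edge. The rays do not cross each other, and by the definition of an itinerary, they do not cross adjacent ordinary edges. So Lemma~\ref{lem:equation} applies, and the equation in Step~4 shows that $\Gamma$ is simple. Hence, $R$ is realizable.

Steps~1 and~2 take $O(n^3\log n)$ time. Each ordinary edge is used twice in Step~3 and once in Step~4, so all applications of Lemma~\ref{lem:counting} together take $O(|\mathcal L|\log n)=O(n^3\log n)$ time. Observation~\ref{obs:kappa} gives the same bound for~$\kappa(R)$.
\end{proof}

\section{Consequences and Lower Bounds}\label{sec:consequences}

We begin with complete AT-graphs. Here, everything except the final comparison with the input takes $o(n^4)$ time.

\begin{proof}[Proof of Theorem~\ref{thm:at}]
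Let $V=\{1,\dots,n\}$. If $(V,\mathcal X)$ has a simple realization, then after a reflection we may assume that $\eps_1(2,3,4)=+1$. By Proposition~\ref{prop:known}(iii), the value $\eps_v(x,y,z)$ is then determined by the crossing pairs among the at most eight vertices $1,2,3,4,v,x,y,z$. We can find it in constant time with a fixed table, and we reject if these vertices induce an AT-graph that is not simply realizable.

For each vertex $v$, we fix some $x\neq v$ and sort the remaining vertices with the comparisons $\eps_v(x,\cdot,\cdot)$. In $O(n^2\log n)$ time, this gives a rotation system~$R$. We test $R$ with Theorem~\ref{thm:main}. If it is realizable, we use Proposition~\ref{prop:known}(i) to compare its crossing pairs with $\mathcal X$, in constant time per quadruple. We accept if they agree.

If we accept, then any realization of $R$ realizes $(V,\mathcal X)$. Conversely, if $(V,\mathcal X)$ has a simple realization, then $R$ is the rotation system of this drawing or of its mirror image, and we accept. The total time is $O(n^4)$.

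For the lower bound, let $\mathcal X$ be the set of crossing pairs of a straight-line drawing on $n$ points in convex position. Every quadruple has one crossing pair and two other pairs of independent edges. If we add one of these $2\binom n4$ other pairs to $\mathcal X$, then some quadruple has two crossings, which is impossible in a simple drawing. So the algorithm must read all the corresponding entries before it accepts.
\end{proof}

The next corollary follows by running our test before the quadratic algorithm of Aichholzer et al.~\cite{twisted} for realizable inputs.

\begin{corollary}
We can decide in $O(n^3\log n)$ time whether a rotation system on $n$ vertices is generalized twisted.
\end{corollary}

One advantage of inspecting all sets of five vertices is that a negative answer comes with a small certificate. We can obtain such a certificate for an additional logarithmic factor. This is the only place where we use Theorem~\ref{thm:five}.

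\begin{corollary}
If a rotation system $R$ on $n$ vertices is not realizable, then in $O(n^3\log^2n)$ time we can find a set of at most five vertices whose restriction is not realizable.
\end{corollary}

\begin{proof}
Call a set of vertices \emph{bad} if the restriction of $R$ to it is not realizable. Supersets of bad sets are bad. We maintain a set $W$ and a list $U$ such that $W\cup U$ is bad, starting with $W=\emptyset$ and $U=V$. While $W$ is not bad, we use binary search to find the shortest prefix of $U$ whose union with $W$ is bad. We replace $U$ by this prefix, and we move its last element to~$W$.

When a vertex $w$ is moved, the set $(W\cup U)\setminus\{w\}$ is not bad, and $W\cup U$ only shrinks afterwards. Hence, the final set $W$ is a minimal bad set. By Theorem~\ref{thm:five}, it has at most five elements. Thus, there are at most five rounds, each with $O(\log n)$ calls to the algorithm of Theorem~\ref{thm:main}.
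\end{proof}

Finally, we record the lower bound for rotation systems.

\begin{proposition}
Every deterministic algorithm that decides realizability must read $\Omega(n^2)$ entries of the rotation system in the worst case.
\end{proposition}

\begin{proof}
Take a realizable rotation system, and exchange two consecutive entries $x,y$ of a rotation $R(v)$. In each quadruple that contains $v$, $x$, and $y$, this changes the status of exactly three edges. By Lemma~\ref{lem:quadruple}, the number of concordant edges was even before. It is now odd, so the new system is not realizable. There are $\Omega(n^2)$ disjoint pairs of consecutive entries, and the algorithm must read an entry from each pair before it accepts.
\end{proof}

\section{Conclusion}

\begin{problem}
Can the realizability of a rotation system on $n$ vertices be decided in $O(n^{3-\delta})$ time for some $\delta>0$, or even in $O(n^2)$ time?
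\end{problem}

Our algorithm writes down all crossings with the rays, and there can be $\Theta(n^3)$ of them. The argument of Lemma~\ref{lem:counting} does not depend on the cuts forming a star. A faster algorithm might therefore cut the sphere along curves that the edges cross less often, but we do not know how to obtain the itineraries for such curves quickly from the rotations.

\begin{thebibliography}{10}

\bibitem{abrego}
B.~M. \'Abrego, O.~Aichholzer, S.~Fern\'andez-Merchant, T.~Hackl, J.~Pammer, A.~Pilz, P.~Ramos, G.~Salazar, and B.~Vogtenhuber.
\newblock All good drawings of small complete graphs.
\newblock In {\em Proc. 31st European Workshop on Computational Geometry (EuroCG)}, pages 57--60, 2015.

\bibitem{twisted}
O.~Aichholzer, A.~Garc\'ia, J.~Tejel, B.~Vogtenhuber, and A.~Weinberger.
\newblock Characterizing and recognizing twistedness.
\newblock In {\em Proc. 33rd Int. Symp. Graph Drawing and Network Visualization (GD)}, volume 357 of {\em LIPIcs}, article~25, 2025.
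\newblock \texttt{arXiv:2508.16178}.

\bibitem{beardon}
A.~F. Beardon.
\newblock {\em The Geometry of Discrete Groups}.
\newblock Springer-Verlag, 1983.

\bibitem{bergold}
H.~Bergold and M.~Scheucher.
\newblock Investigating simple drawings of $K_n$ using SAT.
\newblock \texttt{arXiv:2504.02650}, 2025.

\bibitem{birman}
J.~S. Birman and C.~Series.
\newblock An algorithm for simple curves on surfaces.
\newblock {\em J. London Math. Soc. (2)}, 29(2):331--342, 1984.

\bibitem{cohen}
M.~Cohen and M.~Lustig.
\newblock Paths of geodesics and geometric intersection numbers:~I.
\newblock In {\em Combinatorial Group Theory and Topology}, volume 111 of {\em Ann. of Math. Stud.}, pages 479--500. Princeton University Press, 1987.

\bibitem{despre}
V.~Despr\'e and F.~Lazarus.
\newblock Computing the geometric intersection number of curves.
\newblock {\em J. ACM}, 66(6), article~45, 2019.

\bibitem{dubois}
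L.~Dubois.
\newblock Making multicurves cross minimally on surfaces.
\newblock In {\em Proc. 32nd European Symposium on Algorithms (ESA)}, 2024.

\bibitem{gioan}
E.~Gioan.
\newblock Complete graph drawings up to triangle mutations.
\newblock In {\em Proc. 31st Int. Workshop on Graph-Theoretic Concepts in Computer Science (WG)}, volume 3787 of {\em LNCS}, pages 139--150, 2005.

\bibitem{kratochvil}
J.~Kratochv\'il and J.~Matou\v{s}ek.
\newblock NP-hardness results for intersection graphs.
\newblock {\em Comment. Math. Univ. Carolin.}, 30(4):761--773, 1989.

\bibitem{kyncl2011}
J.~Kyn\v{c}l.
\newblock Simple realizability of complete abstract topological graphs in P.
\newblock {\em Discrete Comput. Geom.}, 45(3):383--399, 2011.

\bibitem{kyncl2020}
J.~Kyn\v{c}l.
\newblock Simple realizability of complete abstract topological graphs simplified.
\newblock {\em Discrete Comput. Geom.}, 64(1):1--27, 2020.

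\bibitem{manber}
U.~Manber and G.~Myers.
\newblock Suffix arrays: a new method for on-line string searches.
\newblock {\em SIAM J. Comput.}, 22(5):935--948, 1993.

\bibitem{pachtoth}
J.~Pach and G.~T\'oth.
\newblock How many ways can one draw a graph?
\newblock {\em Combinatorica}, 26(5):559--576, 2006.

\bibitem{salazar}
G.~Salazar.
\newblock The proof of the Harary--Hill conjecture: a detailed exposition and an extension to rotation systems.
\newblock \texttt{arXiv:2611.03515}, 2026.

\end{thebibliography}

\end{document}
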